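\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title{A Euclidean Density Theorem for Even Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extremal graphs in the clique density theorem come from a single division with remainder. We show that for even cycles under a degree constraint the whole Euclidean algorithm is needed. For every sufficiently large even $m$ and every $p\in[0,1]$, the maximum $C_m$-density of a graphon with degrees at most $p$ is $\sum_i s_i^m$, where $s_1,s_2,\dots$ are the sides of the squares that Euclid's algorithm cuts from a $p\times1$ rectangle. The maximum is attained by a regular graphon. As a function of $p$, it has a corner at every rational point of $(0,1)$.

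We also prove an exact finite version, with a unique extremal bipartite graph for every order and degree. For the remaining even cycles, including $C_4$, we establish the same formula at uncountably many densities.
\end{abstract}

\section{Introduction}

The clique density theorem gives the least possible density of $K_r$ in a graph of given edge density. It was conjectured by Lov\'asz and Simonovits~\cite{LS}, and proved by Razborov~\cite{Raz} for triangles, by Nikiforov~\cite{Nik} for $K_4$ and by Reiher~\cite{Rei} in general. Hou, Hu and Wang~\cite{HHW} recently obtained its exact finite form. Li, Liu and Zhang~\cite{LLZ}, and independently Ma, Wang and Zhu~\cite{MWZ}, showed that the same graphs remain optimal when the density of any smaller clique is prescribed. Blekherman and Raymond~\cite{BR} then prescribed both an edge density and a clique density.

All these boundaries consist of algebraic pieces that meet at balanced multipartite graphs. The reason is arithmetic: the complement of an extremal graph in Reiher's theorem consists of as many cliques of one size as will fit, together with a remainder. The same division with remainder maximises the number of cliques under a maximum degree constraint. This was conjectured by Gan, Loh and Sudakov~\cite{GLS} and proved by Chase~\cite{Chase}; see also Chao and Dong~\cite{CD}.

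Few profiles are known beyond cliques; see the list in~\cite{BR}. For odd cycles, the minimum at the Tur\'an densities was found by Bennett, Dudek, Lidick\'y and Pikhurko~\cite{BDLP} and by Im, Kim and Yang~\cite{IKY}. Ma, Wang and Zhu~\cite{MWZ} ask which pairs of graphs share the piecewise concave shape of the clique profiles. More broadly, one would like to know how far the clique picture is typical of subgraph densities.

We determine a family of profiles with a very different shape. We maximise the density of an even cycle under a degree constraint. Here the remainder is not best used as a smaller clique. It should be merged with one of the full cliques, and the complement of the merged part poses the original problem again, with new parameters. The division is therefore repeated, in general infinitely often.

We use the language of graphons~\cite{Lov}. A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. The degree of $x$ is $\int W(x,y)\,dy$, and $W$ is \emph{$p$-regular} if almost every degree equals $p$. The density of the $m$-cycle is
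\[
 t(C_m,W):=\int_{[0,1]^m}W(x_1,x_2)W(x_2,x_3)\cdots W(x_m,x_1)\,dx_1\cdots dx_m .
\]
It equals the sum of the $m$th powers of the eigenvalues of $W$.

\begin{definition}[The profile $E_m$]
The \emph{Euclidean tiling} of a rectangle is obtained by cutting off a square on its shorter side and repeating this on what is left. For real $m\ge4$ and $p\in[0,1]$, let $E_m(p)$ be the sum of the $m$th powers of the sides of the squares in the Euclidean tiling of a $p\times1$ rectangle. Equivalently, put $r_0=1$ and $r_1=p$, and write $r_{i-1}=a_ir_i+r_{i+1}$ with $a_i\in\mathbb N$ and $0\le r_{i+1}<r_i$ for as long as $r_i>0$. Then
\[
 E_m(p):=\sum_{i\ge1}a_ir_i^m .
\]
\end{definition}

The $a_i$ are the partial quotients in the continued fraction of $p$. For example, $E_m(3/8)=(2\cdot3^m+2^m+2)/8^m$, and $E_m(p)=p^m/(1-p^m)$ for $p=(\sqrt5-1)/2$. For comparison, the asymptotic form of Chase's theorem involves only the first division.

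\begin{theorem}[Chase~\cite{Chase}]
If all degrees of a graphon $W$ are at most $p>0$, then $t(C_3,W)\le a_1r_1^3+r_2^3$.
\end{theorem}

Our main result is the counterpart for long even cycles.

\begin{theorem}\label{thm:main}
There is an absolute constant $m_0$ such that the following holds for every even $m\ge m_0$ and every $p\in[0,1]$. If all degrees of a graphon $W$ are at most $p$, then
\[
 t(C_m,W)\le E_m(p).
\]
Equality is attained by a $p$-regular graphon.
\end{theorem}

Thus the maximum number of copies of $C_m$ in an $N$-vertex graph of maximum degree at most $pN$ is $(E_m(p)/(2m)+o(1))N^m$. A $p$-regular graphon has $p$ as an eigenvalue, so its $C_m$-density is at least $p^m$. Mixing the extremal graphon with the constant one shows that the $C_m$-densities of $p$-regular graphons fill exactly the interval $[p^m,E_m(p)]$. Regularity is equivalent to $t(K_{1,2},W)=t(K_2,W)^2$, so this describes a whole face of the three-dimensional $\{K_2,K_{1,2},C_m\}$-profile.

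Theorem~\ref{thm:main} follows from an exact finite statement. Let $J_N$ be the $N\times N$ all-ones matrix. For integers $N\ge1$ and $0\le d\le N$, define the $N\times N$ matrix
\[
 R(N,d):=\begin{cases}
 0&\text{if }d=0,\\
 J_d\oplus R(N-d,d)&\text{if }0<2d\le N,\\
 J_N-R(N,N-d)&\text{if }2d>N.
 \end{cases}
\]
It is a symmetric $0/1$ matrix with all row and column sums $d$. Taking the complement of such a matrix replaces the singular value $d$ by $N-d$ and leaves the others unchanged. By induction, the nonzero singular values of $R(N,d)$ are the sides of the squares in the Euclidean tiling of a $d\times N$ rectangle. Graphons built from a continued fraction by alternating disjoint unions and complements appear in the work of Lov\'asz and Szegedy~\cite{LSz} on finite forcibility.

\begin{theorem}[Exact finite version]\label{thm:finite}
Let $m\ge m_0$ be real and let $1\le d\le N$ be integers. Let $A$ be an $N\times N$ matrix with entries in $[0,1]$ and all row and column sums at most $d$. Then the sum of the $m$th powers of the singular values of $A$ is at most $N^mE_m(d/N)$. Equality holds if and only if $A$ is obtained from $R(N,d)$ by permuting rows and columns.
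\end{theorem}

In particular, for even $m\ge m_0$, a bipartite graph with two classes of size $N$ and maximum degree at most $d$ has at most $2N^mE_m(d/N)$ closed walks of length $m$. The extremal graph is unique, and it does not depend on $m$.

Unlike the clique profiles, $E_m$ is not smooth on any interval.

\begin{theorem}[Shape of the profile]\label{thm:shape}
Let $m\ge4$. The function $E_m$ is Lipschitz and is differentiable at every irrational point of $(0,1)$. At a rational point $p\in(0,1)$ with reduced denominator $q$, both one-sided derivatives exist, and the left derivative exceeds the right derivative by $mq^{2-m}$.
\end{theorem}

We have not computed $m_0$. We conjecture that Theorem~\ref{thm:main} holds for every even $m\ge4$, but for short cycles we can prove only the following.

\begin{theorem}[Short cycles]\label{thm:short}
\leavevmode
\begin{enumerate}
\item[(i)] There is an absolute constant $a_0$ such that the conclusion of Theorem~\ref{thm:main} holds for every even $m\ge4$ whenever the partial quotients of $p$ satisfy $a_i\ge a_0$ for all $i\ge2$.
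\item[(ii)] For $p>0$, every $p$-regular graphon $W$ satisfies $t(C_4,W)\le a_1r_1^4+r_1r_2^3$. This bound equals $E_4(p)$, and is attained, whenever Euclid's algorithm stops after at most two divisions.
\end{enumerate}
\end{theorem}

\medskip
\noindent\textbf{Proof sketch.}
Rescale so that the degree bound is $1$ and the matrix has size $k+\theta$, where $k$ is an integer and $0\le\theta<1$. The main task is to show that a maximiser contains $k$ regular diagonal blocks. Each block then has size less than $2$, so its complement has smaller degree and is handled by induction. A superadditivity property of $E_m$ shows that all of the excess $\theta$ belongs in one block.

Since the profile has structure at every scale, an approximate block decomposition is not enough. Let $\eps$ be the total distance of the $k$ largest singular values from $1$. We round the singular vectors to an exact block decomposition at $L^1$-distance $O(\eps)$. The use of a spectral embedding and of functions with small support is borrowed from work on Cheeger inequalities~\cite{KLLOT,LOT}. What we need in addition is an error that is linear in $\eps$ and independent of $k$. We also show that the cubes of the singular values are Lipschitz in $L^1$. It follows that rounding gains about $m\eps$ on the top $k$ singular values and loses only $O(m\sigma_{k+1}^{m-3}\eps)$ on the others.

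This finishes the proof unless $\theta=1-O(1/m)$. In that range the gain and the loss can cancel to first order. We then compare the maximiser with a model having $k+1$ complete classes. Counting four-cycles bounds the sum of the fourth powers of the top $k+1$ singular values, and strict convexity gives the required second-order gain for the $m$th powers.

\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:profile} studies the function $E_m$ and proves Theorem~\ref{thm:shape}. Section~\ref{sec:split} contains the perturbation and rounding lemmas. Theorems~\ref{thm:main} and~\ref{thm:finite} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:short} in Section~\ref{sec:short}.

\section{Properties of the Euclidean profile}\label{sec:profile}

Fix a real $m\ge4$ and write $E=E_m$. We use $\{x\}$ for the fractional part of $x$. Removing the squares of side $p$ from the tiling gives
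\begin{equation}\label{eq:rec}
 E(p)=p^m\bigl(k+E(\theta)\bigr),\qquad\text{where }k=\lfloor1/p\rfloor,\quad\theta=\{1/p\}.
\end{equation}
Also $E(0)=0$, $E(1)=1$, and $E(p)>p^m$ for $0<p<1$.

\begin{lemma}\label{lem:derivative}
The function $E$ is Lipschitz and satisfies $E(p)\le p^{m-1}$. For almost every $p$,
\[
 \frac m2\,p^{m-2}\bigl(1-\{1/p\}\bigr)\le E'(p)\le mp^{m-2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of Lipschitz functions $\phi$ on $[0,1]$ such that $p^m\le\phi(p)\le p^{m-1}$ everywhere and $0\le\phi'(p)\le mp^{m-2}$ almost everywhere. This set contains $p\mapsto p^m$ and is closed under uniform limits. With $k$ and $\theta$ as in~\eqref{eq:rec}, put $\cT\phi(p):=p^m(k+\phi(\theta))$ and $\cT\phi(0):=0$.

Let $\phi\in\mathcal C$. Then $p^m\le\cT\phi(p)\le p^{m-1}$, and $\cT\phi$ is continuous because $\phi(0)=0$ and $\phi(1)=1$. Almost everywhere,
\[
 (\cT\phi)'(p)=p^{m-2}\left(m\,\frac{k+\phi(\theta)}{k+\theta}-\phi'(\theta)\right).
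\]
The bracket is at most $m$, and it is at least
\[
 m\left(\frac{1+\theta^m}{1+\theta}-\theta^{m-2}\right)
 =m\,\frac{(1-\theta^{m-2})-\theta^{m-1}(1-\theta)}{1+\theta}
 \ge m\,\frac{(1-\theta^2)-\theta(1-\theta)}{2}=\frac m2(1-\theta).
\]
Hence $\cT\phi\in\mathcal C$. Since $p\theta\le1/2$, the map $\cT^2$ is a contraction in the supremum norm. The bounded function $E$ is a fixed point of $\cT$, so $E\in\mathcal C$. Taking $\phi=E$ above gives the lower bound on $E'$.
\end{proof}

\begin{lemma}\label{lem:super}
If $m>32$, $a,b>0$ and $a+b\le1$, then $E(a)+E(b)<E(a+b)$.
\end{lemma}

\begin{proof}
Assume $b\le a$. The interval $I=[1/(a+b),1/a]$ has length $L\ge b/(2a^2)$. The integral of $1-\{u\}$ over $I$ is at least $L^2/2$ if $L\le1$, and at least $\lfloor L\rfloor/2$ otherwise. Lemma~\ref{lem:derivative} and the substitution $u=1/p$ give
\[
 E(a+b)-E(a)\ge\frac m2a^m\int_I(1-\{u\})\,du\ge\frac m8a^m\min\{L^2,L\}\ge\frac m{32}b^{m-1}>E(b).\qedhere
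\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Put $e(x):=\lfloor x\rfloor+E(\{x\})$, so that $E(p)=p^me(1/p)$. We claim that at every positive rational with reduced denominator $q$, the one-sided derivatives of $e$ exist and satisfy $e'_--e'_+=mq^{2-m}$.

The bound $E(p)\le p^{m-1}$ gives $E'_+(0)=0$. For $p>1/2$ close to $1$ we have $E(p)=p^m(1+E(1/p-1))$, so $E'_-(1)=m$. This proves the claim for $q=1$. For a reduced fraction $p=j/q\in(0,1)$, the point $1/p$ has denominator $j<q$, and
\[
 E'_\pm(p)=mp^{m-1}e(1/p)-p^{m-2}e'_\mp(1/p).
\]
By induction, $E'_-(p)-E'_+(p)=p^{m-2}\cdot mj^{2-m}=mq^{2-m}$. The claim follows.

For irrational $p$, let $\omega(p)\in[0,m]$ be the difference between the upper and lower limits of the difference quotients of $E$ at $p$. By~\eqref{eq:rec}, $\omega(p)=p^{m-2}\omega(\{1/p\})$. Iterating, and using $p\{1/p\}\le1/2$, gives $\omega(p)=0$.
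\end{proof}

\section{Split matrices}\label{sec:split}

Fix integers $1\le d\le N$ and write
\[
 n:=N/d=k+\theta,\qquad k\in\mathbb N,\quad0\le\theta<1.
\]
Let $X$ and $Y$ be the sets of rows and columns of an $N\times N$ matrix, and let $\Omega:=X\sqcup Y$. We call the elements of $\Omega$ \emph{vertices} and give each of them measure $1/d$. From now on $|S|$ denotes measure and integrals are the corresponding finite sums. Thus the matrix has \emph{size} $|X|=|Y|=n$.

The degree of a row $x$ is $\deg x:=\int A(x,y)\,dy$, and similarly for columns. A matrix is \emph{admissible} if its entries lie in $[0,1]$ and all degrees are at most $1$. It is \emph{regular} if, in addition, all degrees equal $1$. Let $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$ be the singular values of the integral operator with kernel $A$, padded with zeros. These are the usual singular values divided by $d$. Put
\[
 T_m(A):=\sum_i\sigma_i(A)^m,\qquad \eps(A):=\sum_{i\le k}\bigl(1-\sigma_i(A)\bigr),\qquad\|A\|_1:=\iint|A|.
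\]
By Schur's test, the norm of a nonnegative matrix is at most its largest degree. Hence an admissible matrix satisfies
\begin{equation}\label{eq:basic}
 \sigma_1(A)\le1,\qquad\sum_i\sigma_i(A)^2=\iint A^2\le n.
\end{equation}
All constants in $O(\cdot)$ notation are absolute, and $c$ denotes a positive absolute constant that may change from line to line.

An admissible matrix is \emph{split} if, after permuting rows and columns, it has the form $A_0\oplus A_1\oplus\cdots\oplus A_k$, where all blocks are square and $A_1,\dots,A_k$ are nonempty and regular. The block $A_0$ may be empty. We denote the size of $A_0$ by $\theta_0$ and the size of $A_i$ by $1+\theta_i$ for $i\ge1$. These \emph{excesses} $\theta_0,\dots,\theta_k$ are nonnegative and sum to $\theta$.

For $i\ge1$, the complement $1-A_i$ has all degrees equal to $\theta_i$. The singular values of $A_i$ are those of $1-A_i$, with the largest one, $\theta_i$, replaced by $1$. So a split matrix has $k$ singular values equal to $1$. Every other singular value is at most the excess of the block it comes from.

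\begin{lemma}\label{lem:cubes}
If $A$ and $A'$ are admissible, then $\sum_i|\sigma_i(A)^3-\sigma_i(A')^3|\le3\|A-A'\|_1$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $U_t$ be the symmetric kernel on $\Omega$ that equals $A+t(A'-A)$ between $X$ and $Y$ and vanishes elsewhere. Its eigenvalues are the singular values of $A+t(A'-A)$ and their negatives. By Rellich's theorem~\cite[Chapter~II, \S6]{Kato}, the eigenvalues $\lambda_j$ and an orthonormal eigenbasis $\varphi_j$ can be chosen analytic in $t$. Then $\lambda_j'=\langle\varphi_j,U_t'\varphi_j\rangle$. For each vertex $v$ we have $\sum_j\lambda_j^2\varphi_j(v)^2=\int U_t(v,w)^2\,dw\le1$. By Cauchy--Schwarz,
\[
 \sum_j|(\lambda_j^3)'|\le3\iint_{\Omega^2}|U_t'(v,w)|\sum_j\lambda_j^2|\varphi_j(v)\varphi_j(w)|\,dv\,dw\le6\|A-A'\|_1.
\]
Now integrate over $t$. Sorting two sequences does not increase their $\ell_1$-distance, and each singular value is counted twice.
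\end{proof}

For $0\le b\le a$ and $q\ge3$ we have $a^q-b^q\le\frac q3a^{q-3}(a^3-b^3)$. Lemma~\ref{lem:cubes} therefore gives, for every $j$,
\begin{equation}\label{eq:tail}
 \sum_{i\ge j}\bigl(\sigma_i(A)^q-\sigma_i(A')^q\bigr)\le q\,\sigma_j(A)^{q-3}\|A-A'\|_1.
\end{equation}

For an admissible $A$ and a real or vector-valued function $\chi$ on $\Omega$, define the energy
\begin{align*}
 \cE(\chi)&:=\int_\Omega\|\chi\|^2-2\iint_{X\times Y}A(x,y)\langle\chi(x),\chi(y)\rangle\\
 &\phantom{:}=\iint_{X\times Y}A(x,y)\|\chi(x)-\chi(y)\|^2+\int_\Omega(1-\deg v)\|\chi(v)\|^2.
\end{align*}
For $S\subseteq\Omega$, write $\cE(S):=\cE(\one_S)$. This is the weight of the edges leaving $S$ plus the total degree deficiency in $S$. The first expression for $\cE$ shows that $|S\cap X|$ and $|S\cap Y|$ differ by at most $\cE(S)$. It also shows that adding or removing a set of measure $t$ changes $\cE(S)$ by at most $t$.

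If a real function $\chi$ is supported on a set of measure $s$, then
\[
 2\iint A(x,y)\chi(x)\chi(y)\le2\int_X|\chi|\int_Y|\chi|\le\frac12\Bigl(\int_\Omega|\chi|\Bigr)^2\le\frac s2\int_\Omega\chi^2.
\]
Consequently,
\begin{equation}\label{eq:small}
 \cE(\chi)\ge\Bigl(1-\frac s2\Bigr)\int_\Omega\chi^2.
\end{equation}

\begin{lemma}\label{lem:repair}
Let $A$ be admissible and let $S_1,\dots,S_k\subseteq\Omega$ be disjoint. Let $n_1,\dots,n_k\ge1$ be multiples of $1/d$ with sum at most $n$. Then there is a split matrix $A'$ whose regular blocks have sizes $n_1,\dots,n_k$, such that $\|A-A'\|_1=O(\ell)$, where
\[
 \ell:=\sum_{i\le k}\Bigl(\cE(S_i)+\bigl|n_i-|S_i\cap X|\bigr|\Bigr).
\]
\end{lemma}

\begin{proof}
First shrink those sets $S_i\cap X$ and $S_i\cap Y$ whose measure exceeds $n_i$. Then enlarge the others using unassigned vertices. We obtain disjoint sets with $|S_i\cap X|=|S_i\cap Y|=n_i$ and $\sum_i\cE(S_i)=O(\ell)$. Set to zero all entries corresponding to edges that leave some $S_i$. This costs $O(\ell)$, and the unassigned vertices form the block $A_0$.

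It remains to make each diagonal block $A_i$ regular. Choose an admissible matrix $D$ on this block maximising $4\iint D-\|D-A_i\|_1$. Suppose that $D$ is not regular. Then some row $x$ and some column $y$ have degree less than $1$. Every such pair has $D(x,y)=1$, since otherwise we could increase this entry.

As $\deg y<1\le n_i$, there is a row $x'$ with $D(x',y)<1$, and this row must have degree $1$. The columns $y'$ with $D(x,y')=1$ have measure less than $1$. Hence some column $y'$ has $D(x,y')<1$ and $D(x',y')>0$. Increase $D(x,y')$ and $D(x',y)$, and decrease $D(x',y')$, all by the same small amount. This preserves admissibility and increases the objective, a contradiction.

Thus $D$ is regular. Comparing its objective value with that of $A_i$ gives $\|D-A_i\|_1\le4(n_i-\iint A_i)=2\cE(S_i)$.
\end{proof}

\begin{proposition}\label{prop:round}
There is an absolute constant $\eps_0>0$ such that, for every admissible $A$ with $\eps(A)\le\eps_0$, there is a split matrix $A'$ with $\|A-A'\|_1=O(\eps(A))$. In particular, if $\eps(A)=0$, then $A$ is split.
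\end{proposition}

\begin{proof}
Write $\eps=\eps(A)$ and $\sigma_i=\sigma_i(A)$, and let $f_i$ and $g_i$ be corresponding orthonormal left and right singular vectors. Define $\Psi:\Omega\to\mathbb R^k$ by $\Psi(x):=(\sigma_if_i(x))_{i\le k}$ on $X$ and $\Psi(y):=(\sigma_ig_i(y))_{i\le k}$ on $Y$. Bessel's inequality gives $\|\Psi\|\le1$. Moreover,
\begin{equation}\label{eq:energy}
 \cE(\Psi)=2\sum_{i\le k}\sigma_i^2(1-\sigma_i)\le2\eps,\qquad
 \int_\Omega(1-\|\Psi\|^2)=2n-2\sum_{i\le k}\sigma_i^2\le3,
\end{equation}
and every unit vector $w\in\mathbb R^k$ satisfies
\begin{equation}\label{eq:iso}
 2(1-\eps)^2\le\int_\Omega\langle\Psi,w\rangle^2\le2.
\end{equation}
Distances between vertices, balls and norms will refer to their images under $\Psi$. Put $\rho:=10^{-6}$ and $\kappa:=1025\rho$.

Call a vertex \emph{large} if its norm is at least $1/4$. Call a large vertex \emph{settled} if the closed $\rho$-ball around it has measure at least $1/2$. At an unsettled large vertex, the weight of the edges of length greater than $\rho$ and the degree deficiency add up to at least $1/2$. By~\eqref{eq:energy}, the unsettled large vertices therefore have measure $O(\eps)$.

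Link two settled vertices if their distance is at most $\rho$. We claim that every component of the resulting graph has diameter at most $\kappa$. Otherwise there is a path from some settled vertex $v$ to a vertex at distance greater than $\kappa$ from $v$. For each $j=0,\dots,256$, this path contains a vertex whose distance from $v$ lies in $[4j\rho,(4j+1)\rho]$. The $\rho$-balls around these vertices are disjoint, so the $(1/8)$-ball around $v$ has measure at least $257/2$. On this ball $\langle\Psi,w\rangle\ge1/8$ for $w=\Psi(v)/\|\Psi(v)\|$, so its measure is at most $128$ by~\eqref{eq:iso}. This contradiction proves the claim.

Let $S_1,\dots,S_j$ be the components that contain a vertex of norm at least $1/2$. Any vertex within distance $\rho$ of $S_i$ is large, so it either belongs to $S_i$ or is unsettled. Hence an edge leaving $S_i$ either has length greater than $\rho$ or ends in an unsettled large vertex. Together with~\eqref{eq:energy}, this gives
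\begin{equation}\label{eq:leak}
 \sum_{i\le j}\cE(S_i)=O(\eps).
\end{equation}
It also gives $|S_i|\ge1/2-O(\eps)\ge1/3$. By~\eqref{eq:small}, $|S_i|\ge2-6\cE(S_i)$, and so
\begin{equation}\label{eq:size}
 |S_i\cap X|\ge1-4\cE(S_i).
\end{equation}

We next show that $j\ge k$. If $j<k$, there is a unit vector $w$ such that $\chi:=\langle\Psi,w\rangle$ has mean zero on every $S_i$. In particular $|\chi|\le\kappa$ on these sets. We bound $\int\chi^2$ in three parts.

First consider vertices outside all the $S_i$. Those of norm less than $1/2$ satisfy $\chi^2\le(1-\|\Psi\|^2)/3$, so they contribute at most $1$ by~\eqref{eq:energy}. The others are unsettled and contribute $O(\eps)$.

Second, suppose that $|S_i|>3$. For $v\in S_i$, inequality~\eqref{eq:iso} in the direction of $\Psi(v)$ gives $3(\|\Psi(v)\|-\kappa)^2\le2$, and hence $\|\Psi(v)\|^2\le3/4$. By~\eqref{eq:energy}, all such components together have measure at most $12$. They contribute at most $12\kappa^2$.

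Third, suppose that $|S_i|\le3$. Let $b$ be a median of $\chi$ on $S_i$, and put $\chi_\pm:=(\chi-b)_\pm\one_{S_i}$. Both functions are at most $1$ and have support of measure at most $3/2$. By~\eqref{eq:small},
\[
 \int_{S_i}\chi^2\le\int_{S_i}(\chi-b)^2\le4\cE(\chi_+)+4\cE(\chi_-)
 \le4\iint_{(S_i\cap X)\times(S_i\cap Y)}A(x,y)(\chi(x)-\chi(y))^2+4\cE(S_i).
\]
By~\eqref{eq:energy} and~\eqref{eq:leak}, these components together contribute $O(\eps)$. Altogether $\int\chi^2\le1+12\kappa^2+O(\eps)$, which contradicts~\eqref{eq:iso} when $\eps_0$ is small.

Finally, put $n_i:=\max\{1,|S_i\cap X|\}$ for $i\le k$. By~\eqref{eq:leak} and~\eqref{eq:size}, $\sum_i\bigl(n_i-|S_i\cap X|\bigr)=O(\eps)$. Since $k\le n$, we can decrease the $n_i$ by $O(\eps)$ in total so that they remain at least $1$ and have sum at most $n$. Now apply Lemma~\ref{lem:repair}.
\end{proof}

\section{Even cycle profiles}\label{sec:proof}

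We keep the notation of Section~\ref{sec:split}. The following proposition is the main part of the proof.

\begin{proposition}\label{prop:split}
There are absolute constants $m_0>32$ and $\eta>0$ with the following property. Suppose that $m\ge m_0$, or that $m\ge4$ and $\theta\le\eta$. Then every admissible matrix maximising $T_m$ is split.
\end{proposition}

\begin{proof}
Let $A$ be a maximiser, and write $\sigma_i=\sigma_i(A)$ and $\eps=\eps(A)$. By Proposition~\ref{prop:round}, it suffices to derive a contradiction from $\eps>0$. Comparing $A$ with the direct sum of $k$ all-ones blocks of size $1$ and one of size $\theta$ gives
\begin{equation}\label{eq:lower}
 T_m(A)\ge k+\theta^m.
\end{equation}

\medskip
\noindent\emph{Step 1: the top singular values are close to one.}
Put $b:=\sum_{i<k}(1-\sigma_i^2)$. By~\eqref{eq:basic} and~\eqref{eq:lower},
\[
 1+b\le\sum_{i\ge k}\sigma_i^m\le\sigma_k^{m-2}\sum_{i\ge k}\sigma_i^2\le\sigma_k^{m-2}(2+b).
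\]
Hence $\sigma_k^{m-2}\ge1/2$. As $m\ge4$, this implies $\sigma_k^2\ge1/2$ and $\sigma_k^{m-1}\ge1/3$. Therefore
\begin{equation}\label{eq:gain}
 \frac{m\eps}3\le\sum_{i\le k}(1-\sigma_i^m)\le\sum_{i>k}\sigma_i^2\le\theta+2\eps.
\end{equation}
We also have $\eps/2\le\sum_i\sigma_i^2(1-\sigma_i^2)\le n-T_m(A)\le\theta$. Thus $\eps\le2\theta$, and $\eps=O(1/m)$. Under either hypothesis of the proposition we may assume that $\eps\le\eps_0$.

\medskip
\noindent\emph{Step 2: comparison with a split matrix.}
Let $A'$ be given by Proposition~\ref{prop:round}. Its first $k$ singular values equal $1$, and $T_m(A')\le T_m(A)$. By~\eqref{eq:gain} and~\eqref{eq:tail},
\[
 \frac{m\eps}3\le\sum_{i>k}\bigl(\sigma_i^m-\sigma_i(A')^m\bigr)=O(m\sigma_{k+1}^{m-3}\eps).
\]
Hence $\sigma_{k+1}^{m-3}\ge c$. On the other hand,~\eqref{eq:gain} gives $\sigma_{k+1}^{m-3}\le\sigma_{k+1}\le\sqrt{5\theta}$. This is a contradiction if $\theta\le\eta$ and $\eta$ is small.

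From now on, $m$ is large. We have $\sigma_{k+1}=1-O(1/m)$ and $\sigma_{k+1}^{m-1}\ge c$. Put
\[
 \delta:=1-\theta>0,\qquad\xi:=\sum_{i\le k+1}(1-\sigma_i).
\]
Since $\sigma_{k+1}(A')\le\theta$, Lemma~\ref{lem:cubes} gives $\delta=O(1/m)$. By~\eqref{eq:basic}, $\sum_{i>k+1}\sigma_i^2\le2\xi$. So~\eqref{eq:lower} yields
\[
 cm\xi\le\sum_{i\le k+1}(1-\sigma_i^m)\le1-\theta^m+2\xi\le m\delta+2\xi.
\]
Hence $\xi=O(\delta)$. Setting $\zeta:=\eps+(\theta-\sigma_{k+1})_+$, we have
\begin{equation}\label{eq:scales}
 0<\zeta=O(\delta),\qquad\sigma_{k+2}^2=O(\delta),\qquad\delta=O(1/m).
\end{equation}

\medskip
\noindent\emph{Step 3: a model with $k+1$ complete classes.}
We construct an admissible matrix $A^*$, and partitions of $X$ and $Y$ into nonempty classes $X_1,\dots,X_{k+1}$ and $Y_1,\dots,Y_{k+1}$, such that
\begin{enumerate}
\item[(a)] $\|A-A^*\|_1=O(\zeta)$;
\item[(b)] $A^*=1$ on every $X_i\times Y_i$;
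\item[(c)] the first $k+1$ singular values of $A^*$ are $1,\dots,1,\theta$.
\end{enumerate}

By Lemma~\ref{lem:cubes}, $\sigma_{k+1}(A')\ge\theta-O(\zeta)$. Hence one block of $A'$ has excess at least $\theta-O(\zeta)$, and the other excesses sum to $O(\zeta)$. Apply Lemma~\ref{lem:repair} to the regular blocks of $A'$ so as to move all the excess into that block. We obtain a split matrix $A''$ with $\|A-A''\|_1=O(\zeta)$ in which one block $D$ has excess $\theta$. The other regular blocks have size $1$, so they are all-ones blocks. By Lemma~\ref{lem:cubes} again, $\sigma_{k+1}(A'')\ge\theta-O(\zeta)$.

Suppose first that $D=A_0''$. Then $\iint D\ge\sigma_1(D)^2\ge\theta^2-O(\zeta)$, and we obtain $A^*$ by replacing $D$ with the all-ones block.

Otherwise $D$ is regular of size $1+\theta$. Put $B:=1-D$, and temporarily give its vertices measure $1/(\theta d)$. This changes $L^1$-norms by a bounded factor. Now $B$ is regular of size $n':=2+\delta/\theta<3$, and its first two singular values are $1$ and $1-O(\zeta)$. Proposition~\ref{prop:round} gives a split matrix $B_0\oplus B_1\oplus B_2$ at distance $O(\zeta)$ from $B$. Let $t\le\delta/\theta\le1/2$ be the size of $B_0$. The integral of $B$ is $n'$, while that of the split matrix is at most $n'-t+t^2$. Hence $t=O(\zeta)$.

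By Lemma~\ref{lem:repair}, we may therefore assume that $B_0$ is empty. Return to the original measure, and replace $D$ by $1-(B_1\oplus B_2)$. This block is regular, its first two singular values are $1$ and $\theta$, and it equals $1$ on the two rectangles off the diagonal of $B_1\oplus B_2$. These two rectangles and the $k-1$ all-ones blocks give the required classes.

Let $V$ be the indicator of $\bigcup_iX_i\times Y_i$. By (b) and admissibility, every class has measure at most $1$. The classes on each side have total measure $k+1-\delta$, so every class has measure at least $1-\delta$. Consequently $A^*-V$ is nonnegative with all degrees at most $\delta$. Since $V$ has rank $k+1$,
\begin{equation}\label{eq:modeltail}
 \sigma_{k+2}(A^*)\le\delta.
\end{equation}

\medskip
\noindent\emph{Step 4: counting four-cycles.}
We claim that
\begin{equation}\label{eq:four}
 T_4(A)\le T_4(A^*)+O(\delta\zeta).
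\end{equation}
Put $\Delta:=A-A^*$ and expand
\[
 T_4(A)=\int A(x,y)A(x',y)A(x',y')A(x,y')\,dx\,dx'\,dy\,dy'.
\]
Every term in which $\Delta$ occupies two opposite edges of the cycle is at most $\|\Delta\|_1^2=O(\zeta^2)$ in absolute value. Define
\[
 \Gamma(y,y'):=\int A^*(x,y)A^*(x,y')\,dx,\qquad M(x,y):=\int A^*(x,y')\Gamma(y',y)\,dy'.
\]
The remaining terms give
\begin{equation}\label{eq:expand}
 T_4(A)-T_4(A^*)=4\iint\Delta M+2Q_X+2Q_Y+O(\zeta^2),
\end{equation}
where $Q_X:=\iiint\Delta(x,y)\Delta(x,y')\Gamma(y,y')$ and $Q_Y$ is the same expression with rows and columns exchanged.

Each row and column of $A^*$ is within $L^1$-distance $\delta$ of the indicator of a class. Hence $\Gamma(y,y')$ is $1+O(\delta)$ if $y$ and $y'$ lie in the same class, and $O(\delta)$ otherwise. Similarly, $M=V+O(\delta)$ pointwise. Let $F:=(1-A)V=-\Delta V\ge0$, and let $u(v)\in[0,1]$ be the degree of $v$ in $F$. Then
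\[
 \iint\Delta M=-\iint F+O(\delta\zeta).
\]

For $x\in X_i$, put $b(x):=\int_{Y\setminus Y_i}|\Delta(x,y)|\,dy$. The degree of $x$ into $Y\setminus Y_i$ is at most $u(x)+\delta$ in $A$ and at most $\delta$ in $A^*$. Thus $b\le u+2\delta$, and so $b^2\le u^2+2\delta(u+b)$. Since $\int_X(u+b)=\|\Delta\|_1$ and $u+b\le2$,
\[
 Q_X=\int_X\sum_j\Bigl(\int_{Y_j}\Delta(x,y)\,dy\Bigr)^2dx+O(\delta\zeta)
 \le\int_X(u^2+b^2)+O(\delta\zeta)\le2\int_Xu^2+O(\delta\zeta).
\]
The same argument bounds $Q_Y$. Substituting into~\eqref{eq:expand} gives
\[
 T_4(A)-T_4(A^*)\le4\iint F(x,y)\bigl(u(x)+u(y)-1\bigr)+O(\delta\zeta).
\]
As $u(x)+u(y)-1\le u(x)u(y)$, the integral is at most $\|F\|_1^2=O(\zeta^2)$. This proves~\eqref{eq:four}.

\medskip
\noindent\emph{Step 5: convexity.}
Apply~\eqref{eq:tail} with $q=4$ and $j=k+2$ to the pair $(A^*,A)$. Together with~\eqref{eq:modeltail}, \eqref{eq:four} and (c), this gives
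\begin{equation}\label{eq:top4}
 \sum_{i\le k+1}\sigma_i^4\le k+\theta^4+O(\delta\zeta).
\end{equation}
Next apply~\eqref{eq:tail} with $q=m$ and $j=k+2$ to the pair $(A,A^*)$. Since $T_m(A)\ge T_m(A^*)$ and $\sigma_{k+2}^{m-3}\le\sigma_{k+2}^2=O(\delta)$, we obtain
\begin{equation}\label{eq:topm}
 \sum_{i\le k}(1-\sigma_i^m)\le\sigma_{k+1}^m-\theta^m+O(m\delta\zeta).
\end{equation}
Suppose that $\sigma_{k+1}\le\theta$. Then $\theta^m-\sigma_{k+1}^m\ge cm(\theta-\sigma_{k+1})$, so~\eqref{eq:gain} and~\eqref{eq:topm} give $cm\zeta=O(m\delta\zeta)$. By~\eqref{eq:scales}, this is impossible for large $m$. Hence $\sigma_{k+1}>\theta$ and $\zeta=\eps$. Also $\sigma_{k+1}<1$, because $\eps>0$.

Put $z:=\theta^4$, $w:=\sigma_{k+1}^4$ and $e:=\sum_{i\le k}(1-\sigma_i^4)\ge\eps$, so that $z<w<1$. Let $L_0$ and $L_1$ be the slopes of the chords of $\phi(t):=t^{m/4}$ over $[z,w]$ and $[w,1]$, respectively. Then $L_0\le m/4$. Since $\delta=O(1/m)$, we have $\theta^m\ge c$, and therefore
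\[
 L_1-L_0\ge\frac{1-z}2\min_{[z,1]}\phi''\ge cm^2\delta.
\]
By convexity, the left-hand side of~\eqref{eq:topm} is at least $eL_1$. By~\eqref{eq:top4}, $w-z\le e+O(\delta\eps)$. Thus
\[
 eL_1\le(w-z)L_0+O(m\delta\eps)\le eL_0+O(m\delta\eps).
\]
It follows that $cm^2\delta\eps=O(m\delta\eps)$, a contradiction once $m$ exceeds an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By~\eqref{eq:rec}, the asserted bound is $T_m(A)\le k+E_m(\theta)$, and we have seen that $R(N,d)$ attains it. We use induction on $d$. Let $A$ be a maximiser, which exists by compactness. By Proposition~\ref{prop:split}, it is split.

Consider a regular block $A_i$. If $\theta_i=0$, then $A_i=J_d$. Otherwise $1-A_i$ has $d+d_i$ rows and all row and column sums equal to the integer $d_i:=\theta_id<d$. The Euclidean tiling of a $\theta_i\times(1+\theta_i)$ rectangle consists of one square of side $\theta_i$ and the tiling of a $\theta_i\times1$ rectangle. So the induction hypothesis gives $T_m(1-A_i)\le\theta_i^m+E_m(\theta_i)$. Hence
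\[
 T_m(A_i)\le1+E_m(\theta_i),
\]
with equality only if $1-A_i$ is $R(d+d_i,d_i)$ up to permutations. For the remaining block, $T_m(A_0)\le\theta_0^m\le E_m(\theta_0)$, and the last inequality is strict if $\theta_0>0$. By Lemma~\ref{lem:super},
\[
 T_m(A)\le k+\sum_{i=0}^kE_m(\theta_i)\le k+E_m(\theta).
\]
Equality forces $A_0$ to be empty and at most one excess to be positive. Then $A$ consists of $k-1$ copies of $J_d$ and the complement of $R(d+\theta d,\theta d)$. This is $R(N,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $p>0$. Average $W$ over the squares of an $N\times N$ grid. The resulting symmetric matrix has row sums at most $d:=\lceil pN\rceil$. As $m$ is even, Theorem~\ref{thm:finite} bounds the $C_m$-density of the averaged graphon by $E_m(d/N)$. The averaged graphons converge to $W$ in $L^1$, and $E_m$ is continuous. Hence $t(C_m,W)\le E_m(p)$.

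For sharpness, take the step graphons of $R(N,d)$ with $d/N\to p$, and pass to a subsequence that converges in cut distance. The limit has edge density $p$ and $K_{1,2}$-density $p^2$, so it is $p$-regular. Its $C_m$-density is $E_m(p)$.
\end{proof}

\section{Short cycles}\label{sec:short}

Fix $m\ge4$. For rational $n\ge1$, let $\Phi(n)$ be the supremum of $T_m$ over all admissible matrices of size $n$, for all choices of $d$. Replacing each entry by a constant $j\times j$ block, and $d$ by $jd$, changes neither the size nor $T_m$. We may therefore assume that $d$ is divisible by any given integer. Clearly $\lfloor n\rfloor\le\Phi(n)\le n$.

\begin{lemma}\label{lem:slope}
There is an absolute constant $\eta_1>0$ such that, if $\{n\}\le\eta_1$, then $\Phi(n+s)\le\Phi(n)+2s$ for every rational $s\ge0$.
\end{lemma}

\begin{proof}
Write $n=k+\theta$. If $s\ge\theta$, then $\Phi(n+s)\le k+2s\le\Phi(n)+2s$. Suppose that $s<\theta$. Fix $d$ such that $nd$ and $sd$ are integers, and let $A$ be a maximiser of size $n+s$. If $2\eta_1\le\eta$, then $A$ is split by Proposition~\ref{prop:split}, and $\sigma_{k+1}(A)\le2\eta_1$.

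Use Lemma~\ref{lem:repair} to shrink the regular blocks by at most $s$ in total, so that the remaining block has size at least $s$. In that block, set rows of measure $s$ and columns of measure $s$ to zero. The resulting split matrix $A'$ satisfies $\|A-A'\|_1=O(s)$ and $T_m(A')\le\Phi(n)$. Both matrices have $k$ singular values equal to $1$. By~\eqref{eq:tail},
\[
 T_m(A)\le\Phi(n)+O\bigl(m(2\eta_1)^{m-3}s\bigr).
\]
For small $\eta_1$, the error term is at most $2s$ for every $m\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}(i)]
Take $a_0\ge\max\{10,1/\eta,1/\eta_1\}$. First let $p$ be rational, and write $1/p=k+\theta$. We prove that $\Phi(k+\theta)\le k+E_m(\theta)$, by induction on the number of partial quotients of $p$. The case $\theta=0$ is trivial, so let $0<\theta\le1/a_0$. The reciprocal of $1+1/\theta$ has partial quotients $a_2+1,a_3,\dots$. By induction and~\eqref{eq:rec},
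\begin{equation}\label{eq:ih}
 \Phi(1+1/\theta)\le1+\theta^{-m}E_m(\theta).
\end{equation}
Moreover, $\{1+1/\theta\}\le\eta_1$ and $E_m(\theta)\ge\lfloor1/\theta\rfloor\theta^m\ge0.9\,\theta^{m-1}$.

For any $d$, a maximiser $A$ of size $k+\theta$ is split by Proposition~\ref{prop:split}. Put $\gamma_0:=T_m(A_0)\le\theta_0^m$ and $\gamma_i:=T_m(A_i)-1$ for $i\ge1$. The singular values of $A_i$ after the first are at most $\theta_i$, and their squares sum to at most $\theta_i$. Hence $\gamma_i\le\theta_i^{m-1}$. We must show that $\sum_i\gamma_i\le E_m(\theta)$.

Assume that $\theta_1$ is the largest of $\theta_1,\dots,\theta_k$. If $\theta_1\le3\theta/4$, then
\[
 \sum_i\gamma_i\le(9/16+\theta)\theta^{m-1}\le E_m(\theta).
\]
Otherwise write $\theta_1=(1-u)\theta$ with $0\le u<1/4$. After rescaling, $1-A_1$ is regular of size $1+1/\theta_1=1+1/\theta+u/\theta_1$. By~\eqref{eq:ih} and Lemma~\ref{lem:slope},
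\[
 \gamma_1\le\theta_1^m\bigl(\Phi(1+1/\theta_1)-1\bigr)\le(1-u)^4E_m(\theta)+2u\theta^{m-1}.
\]
The other $\gamma_i$ sum to at most $u^3\theta^{m-1}$. The required bound now follows from
\[
 \bigl(1-(1-u)^4\bigr)E_m(\theta)\ge2.5u\cdot0.9\,\theta^{m-1}\ge(2u+u^3)\theta^{m-1}.
\]

We pass to graphons as in the proof of Theorem~\ref{thm:main}, taking $N$ divisible by the denominator of $p$. If $p$ is irrational, apply the rational case to the convergents of $p$ that exceed $p$, and use continuity. The proof of sharpness is unchanged.
\end{proof}

The last proof uses the random greedy rule of Caro~\cite{Caro} and Wei~\cite{Wei}, keeping track of pairs of selected objects as well as their number.

\begin{proof}[Proof of Theorem~\ref{thm:short}(ii)]
It suffices to show that every regular matrix of size $n=k+\theta$ satisfies
\begin{equation}\label{eq:c4}
 T_4(A)\le k+\theta^3.
\end{equation}
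Indeed, we can average a $p$-regular graphon over an $N\times N$ grid and multiply it by $\lfloor pN\rfloor/(pN)$ to make the row sums integral. The asserted bound $p^4(\lfloor1/p\rfloor+\{1/p\}^3)$ is continuous in $p$, so it passes to the limit. It equals $E_4(p)$ when $\{1/p\}$ is zero or the reciprocal of an integer.

The function $T_4$ is convex, and the polytope of regular matrices has $0/1$ vertices. We may therefore assume that $A$ is a $0/1$ matrix. For a column $y$, let $S_y\subseteq X$ be its support, which has measure $1$. Put $h(y,y'):=|S_y\cap S_{y'}|$ and $\delta:=1-\theta$. Then $\iint h=n$ and $T_4(A)=\iint h^2$.

We claim that any list of columns $y_1,\dots,y_I$ satisfies
\begin{equation}\label{eq:list}
 \sum_{i<j}\min\{h(y_i,y_j)/\delta,1\}\ge I-k.
\end{equation}
This is trivial for $I\le k$. If some pair has $h\ge\delta$, delete one of its members and use induction. Otherwise, inclusion--exclusion gives $\sum_{i<j}h(y_i,y_j)\ge I-n\ge\delta(I-k)$, which proves the claim.

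To each pair $(x,y)$ with $A(x,y)=1$, attach an independent Poisson process of rate $d^{-2}$ on $(0,\infty)$. The points whose row lies in a given set $S$ then arrive at rate $|S|$. Keep a point at $(x,y)$ if no earlier point has its row in $S_y$. A point at time $t$ is kept with probability $e^{-t}$, so the expected number of kept points is $n$.

Consider points at $(x,y)$ and $(x',y')$, at times $t<t'$, and write $h=h(y,y')$. Both can be kept only if $x\in S_y\setminus S_{y'}$, a set of measure $1-h$. In that case both are kept with probability $e^{-(2-h)t}e^{-(t'-t)}$, whose integral over $t<t'$ is $1/(2-h)$. Apply~\eqref{eq:list} to the columns of the kept points and take expectations, using the Mecke formula~\cite[Chapter~4]{LP}. We obtain
\[
 \theta\le\iint\frac{(1-h)\min\{h/\delta,1\}}{2-h}\le\frac1{\delta(2-\delta)}\iint h(1-h).
\]
The second inequality holds pointwise: for $h\le\delta$ use $2-h\ge2-\delta$, and for $h\ge\delta$ use $h(2-h)\ge\delta(2-\delta)$. Therefore $T_4(A)\le n-\theta(1-\theta^2)=k+\theta^3$, which is~\eqref{eq:c4}.
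\end{proof}

\end{document}
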